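\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\def\lm{\lambda}
\def\gm{\gamma}
\def\tl{\tilde}
\def\one{\mathbf{1}}
\def\M{\mathcal{M}}
\def\PP{\mathbb{P}^{n-1}}

\begin{document}

\begin{center}
{\Large\bf B\"acklund transformations and Baxter's $Q$-operator\\[2mm]
for the $sl(n)$ elliptic Gaudin model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Two-parameter B\"acklund transformations are constructed for the elliptic Gaudin model of any rank, with poles of any order. The dressing matrix is given in closed form by two eigenvectors of the Lax matrix. The maps are symplectic and commute, and their generating function is found. An average of the same dressing matrix over $\mathbb{CP}^{n-1}$ gives Baxter's $Q$-operator for arbitrary finite-dimensional representations. We prove that the $Q$-operators commute, solve a Baxter equation of order $n$, and generate the same algebra as the quantum Hamiltonians. For $n=2$ the classical maps are those of Zullo, whose questions on the generating function and on the $Q$-operator are thereby answered. An application to the Clebsch system is included.
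\end{abstract}

\section{Introduction}
Gaudin magnets \cite{G} are integrable systems of pairwise interacting spins, with rational, trigonometric or elliptic couplings. The elliptic magnet exists for every algebra $sl(n)$ and is governed by Belavin's $r$-matrix \cite{B,RS}; the case $n=2$ is the $xyz$ model. Its quantum version has been studied by the Bethe ansatz \cite{ST} and through conformal field theory at the critical level \cite{KT}.

Pasquier and Gaudin \cite{PG}, and then Kuznetsov and Sklyanin \cite{KS}, developed the view that a B\"acklund transformation is the classical limit of Baxter's $Q$-operator. For a given model this sets three tasks: to find the map, to find its generating function, and to quantize it. For the rational $sl(2)$ magnet the first two were carried out in \cite{HKR}. The trigonometric maps are in \cite{RZ}. Zullo \cite{Z} found the maps for the $xyz$ magnet and for a Clebsch system, and proved them symplectic by an argument of Sklyanin \cite{S}. He left open the generating function and the connection with the $Q$-operator. Later he showed that a family of maps with the spectrality property is exactly interpolated by a Hamiltonian flow \cite{Z2}.

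Two general theories bear on these questions. Levin, Olshanetsky and Zotov \cite{LOZ} described B\"acklund transformations of Hitchin systems as compositions of Hecke modifications. Our classical maps are of this kind, so their mere existence is not the new point. Etingof, Frenkel and Kazhdan studied operators that integrate over Hecke modifications. They proved a differential equation for those acting on half-densities on the moduli of $PGL_n$-bundles \cite{EFK1}, and in genus zero they related them to the $Q$-operator of the rational Gaudin model \cite{EFK2}. The idea of obtaining $Q$ by such an integration is theirs and that of \cite{PG}.

Here we carry out all three tasks for the elliptic magnet, for every $n$. The dressing matrix $D$ depends on two points $a,b$ and two vectors $u,v$. The classical map is obtained by taking for $u,v$ eigenvectors of the Lax matrix. The quantum map is obtained by averaging over unit vectors $u=\bar v$:
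\begin{equation}\label{Q}
Q(a,b)=\frac{(a-b)^{n-1}}{(n-1)!}\,
\frac{\big\langle c^{-1}\,\pi_1(\hat D)\otimes\dots\otimes\pi_N(\hat D)\big\rangle}{\langle c^{-1}\rangle},
\qquad \hat D=\frac{D}{(\det D)^{1/n}} .
\end{equation}
Here $\pi_j$ is the representation at the $j$-th site and $c(u,v)$ is the factor of $\det D$ that does not depend on the spectral parameter. To our knowledge the generating function and formula (\ref{Q}) are new already for $n=2$, and the closed form of the maps is new for $n>2$.

Section \ref{s2} describes the model and section \ref{s3} the dressing matrix. The classical maps are constructed in section \ref{s4} and their generating function in section \ref{s5}. The main result, Theorem \ref{t3} on the operator (\ref{Q}), is proved in section \ref{s6}. Section \ref{s7} treats the $xyz$ and Clebsch models. The identities for elliptic functions are proved in the appendix.

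\section{The $sl(n)$ elliptic Gaudin magnet}\label{s2}
Let $n\ge2$ and $\Gamma=\mathbb Z+\tau\mathbb Z$, with $\mathrm{Im}\,\tau>0$. Let $\theta$ and $\vartheta$ be the odd Jacobi theta functions of moduli $\tau$ and $n\tau$, normalized by $\theta'(0)=\vartheta'(0)=1$, and put $\rho=\theta'/\theta$. Matrix indices are read modulo $n$, and poles are counted modulo $\Gamma$.

We denote by $\M_\mu$ the space of meromorphic $n\times n$ matrices with
\begin{equation}\label{qp}
Y_{kl}(z+1)=e^{2\pi i(k-l)/n}\,Y_{kl}(z),\qquad Y_{kl}(z+\tau)=e^{-2\pi i\mu/n}\,Y_{k+1,l+1}(z).
\end{equation}
Clearly $\M_\mu\M_{\mu'}\subset\M_{\mu+\mu'}$. We shall often use the following \emph{uniqueness property}: an element of $\M_\mu$ without poles is zero if $\mu\notin\Gamma$, and is a constant multiple of $\one$ if $\mu=0$.

For $\mu\notin\Gamma$, the element of $\M_\mu$ whose only pole is a simple one at $z=0$, with residue $X$, is
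\begin{equation}\label{Phi}
\begin{gathered}
\Phi_\mu(z)[X]_{kl}=\sum_{m\bmod n}w_{m,k-l}(z,\mu)\,X_{k-m,l-m},\\
w_{m,p}(z,\mu)=e^{2\pi i(pz+m\mu+mp\tau)/n}\,
\frac{\vartheta(z+\mu+(m+p)\tau)}{\vartheta(z+m\tau)\,\vartheta(\mu+p\tau)} .
\end{gathered}
\end{equation}
This is Belavin's quantum $R$-matrix, viewed as a linear map on matrices. For matrices $X,Y$ and column vectors $u,v,\alpha$ one has
\begin{gather}
\tr\big(X\,\Phi_\mu(z)[Y]\big)=-\tr\big(Y\,\Phi_{-\mu}(-z)[X]\big),\label{skew}\\
\Phi_\mu(z)[uv^T]\,\alpha=\Phi_z(\mu)[\alpha v^T]\,u,\label{four}\\
v^T\,\Phi_\mu(-\mu)[uv^T]=0,\label{null}\\
\Phi_\mu(z)[X]=\Big(\frac1\mu+\frac{\rho(z)}{n}\Big)(\tr X)\one+r(z)[X]+O(\mu).\label{cl}
\end{gather}
Here $r(z)[X]$, the classical $r$-matrix, is the traceless element of $\M_0$ with a simple pole at $0$ whose residue is the traceless part of $X$. These are forms of known properties of the $R$-matrix (cf.\ \cite{RT,LOZ2}). We prove them in the appendix because the conventions matter.

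Fix points $\lm_1,\dots,\lm_N$, distinct modulo $\Gamma$, and orders $m_j\ge1$. A \emph{Lax matrix} is a traceless $L\in\M_0$ whose only poles are at the $\lm_j$, of order at most $m_j$. Its principal parts $S_j$ are arbitrary traceless ones, and they determine it. For simple poles
\[
L(z)=\sum_{j=1}^N r(z-\lm_j)\big[\res_{\lm_j}L\big],
\]
and higher poles contribute derivatives of $r$. The integrals of motion are the spectral invariants of $L(z)$.

Let $G_j$ be the group of $SL(n)$-valued power series in $t_j=z-\lm_j$, taken modulo $t_j^{m_j}$. The phase space is a product of coadjoint orbits: $S_j$ is the principal part of $g_j\Lambda_jg_j^{-1}$, with $g_j\in G_j$ and $\Lambda_j$ fixed. In terms of the $g_j$, the Kirillov--Kostant form is $d\Theta$, where
\begin{equation}\label{Theta}
\Theta=\sum_j\res_{\lm_j}\tr\big(\Lambda_j\,g_j^{-1}dg_j\big)=\sum_j\res_{\lm_j}\tr\big(L\,dg_j\,g_j^{-1}\big).
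\end{equation}

\section{The dressing matrix}\label{s3}
Take two points $a,b$ away from the poles $\lm_j$, with $\mu=b-a\notin\Gamma$, and set
\begin{equation}\label{D}
D(z)=\Phi_{b-a}(z-b)[uv^T].
\end{equation}
Matrices of this form are known as Lax matrices of the Ruijsenaars model and of the relativistic elliptic top \cite{H,LOZ2}.

Since the residue has rank one, every minor of $D$ has at most a simple pole at $b$. The multipliers (\ref{qp}) then give
\begin{equation}\label{det}
\det D(z)=c(u,v)\,\frac{\theta(z-a)}{\theta(z-b)},
\end{equation}
where $c$ is a polynomial of bidegree $(n,n)$ whose coefficients depend only on $\mu$ and $\tau$. By (\ref{cl}), both $\mu D$ and $\mu^nc$ are holomorphic at $\mu=0$, and
\begin{equation}\label{small}
\mu D(z)=(v^Tu)\one+O(\mu),\qquad \mu^nc=(v^Tu)^n+O(\mu).
\end{equation}
From now on we assume $c\neq0$. We write $\hat D=D/(\det D)^{1/n}$ and use the same symbol for its image in $G_j$. Cramer's rule and (\ref{null}) show that the only pole of $D^{-1}$ is a simple one at $a$, and that for some vector $\zeta$
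\begin{equation}\label{loc}
v^TD(a)=0,\qquad \res_aD^{-1}=\zeta v^T,\qquad D^{-1}(b)\,u=0,\qquad v^TD^{-1}(b)=0 .
\end{equation}

Dressing matrices with the same $v$ have a simple multiplication law. Fix $v$ and put $B^\mu_u(z)=\Phi_\mu(z)[uv^T]$. By (\ref{null}), the product $B^{\mu'}_\alpha(z+\mu)B^\mu_u(z)$ has no pole at $z=-\mu$. Its residue at $0$ is $B^{\mu'}_\alpha(\mu)\,uv^T$, which by (\ref{four}) is symmetric under $(\mu,u)\leftrightarrow(\mu',\alpha)$. Uniqueness therefore gives
\begin{equation}\label{prod}
B^{\mu'}_\alpha(z+\mu)\,B^\mu_u(z)=B^{\mu}_u(z+\mu')\,B^{\mu'}_\alpha(z)=B^{\mu+\mu'}_{\beta}(z),\qquad \beta=B^{\mu'}_\alpha(\mu)\,u .
\end{equation}
The first equality extends to $\mu+\mu'\in\Gamma$ by continuity.

Up to a factor, $D$ is a point $([u],[v])$ of $\PP\times\PP$. The open set $c\ne0$ carries the holomorphic volume form
\[
\Omega=\frac{\omega(u)\wedge\omega(v)}{c(u,v)},\qquad
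\omega(u)=\sum_{k=1}^n(-1)^{k-1}u_k\,du_1\wedge\dots\widehat{du_k}\dots\wedge du_n .
\]
Products of matrix theta functions can be refactorized in the opposite order \cite{O}. We need an explicit form of this operation, and the fact that it preserves $\Omega$. Both the classical and the quantum commutativity will follow.

\begin{lemma}\label{l1}
Let $D_i$, $i=1,2$, have data $(a_i,b_i,u_i,v_i)$, with the four points distinct modulo $\Gamma$. Define first $D_2'$ and then $D_1'$, with the same points, by
\begin{equation}\label{YB}
u_2'=D_1(b_2)u_2,\quad v_2'^T=v_2^TD_1(a_2)^{-1};\qquad
u_1'=D_2'(b_1)^{-1}u_1,\quad v_1'^T=v_1^TD_2'(a_1),
\end{equation}
where we assume $c_2'\ne0$. Then $D_1D_2=D_2'D_1'$ and $\Omega_1\wedge\Omega_2=\Omega_1'\wedge\Omega_2'$.
\end{lemma}

\begin{proof}
By (\ref{loc}) and (\ref{YB}), the matrix $D_2'^{-1}D_1D_2\in\M_{\mu_1}$ is regular at $a_2$ and $b_2$. Its only pole is at $b_1$, with residue $u_1'\,v_1^TD_2(b_1)$. It thus equals $D_1'$ provided that $v_1^TD_2(b_1)=v_1^TD_2'(a_1)$.

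Use the notation $B$ with $v=v_1$. For any vector $\alpha$, (\ref{skew}) gives
\begin{align*}
v_1^TD_2(b_1)\,\alpha&=-v_2^T\,B^{-\mu_2}_\alpha(b_2-b_1)\,u_2,\\
v_1^TD_2'(a_1)\,\alpha&=-v_2^T\,D_1(a_2)^{-1}B^{-\mu_2}_\alpha(b_2-a_1)\,D_1(b_2)\,u_2 .
\end{align*}
The right-hand sides agree by (\ref{prod}) with $z=b_2-b_1$, $\mu=\mu_1$, $\mu'=-\mu_2$, $u=u_1$. This proves $D_1D_2=D_2'D_1'$. Taking determinants, $c_1c_2=c_1'c_2'$.

The map (\ref{YB}) is the composition $(D_1,D_2)\mapsto(D_1,D_2')\mapsto(D_1',D_2')$. Each step keeps one factor fixed and acts linearly on the two vectors of the other. Since $\omega(Au)=\det A\;\omega(u)$ for a fixed matrix $A$, the product of the four forms $\omega$ is multiplied by
\[
\frac{\det D_1(b_2)}{\det D_1(a_2)}\,\frac{\det D_2'(a_1)}{\det D_2'(b_1)}
=\frac{\theta(b_2-a_1)\theta(a_2-b_1)}{\theta(b_2-b_1)\theta(a_2-a_1)}\,
\frac{\theta(a_1-a_2)\theta(b_1-b_2)}{\theta(a_1-b_2)\theta(b_1-a_2)}=1 .\qedhere
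\]
\end{proof}

In the next lemma $d$ acts on $(u,v,a,b)$, with $z$ fixed.

\begin{lemma}\label{l2}
The matrix $dD\,D^{-1}$ has only simple poles, at $a$ and $b$. Its residues have the form $\alpha v^T$ and $u\beta^T$, with $v^T\alpha=-da$ and $\beta^Tu=db$. For every Lax matrix $L$,
\begin{equation}\label{var}
\sum_j\res_{\lm_j}\tr\big(L\,d\hat D\,\hat D^{-1}\big)=-v^TL(a)\,\alpha-\beta^TL(b)\,u .
\end{equation}
At fixed $a,b$, this vanishes for all variations of $u,v$ if and only if $v^T$ is a left eigenvector of $L(a)$ and $u$ is a right eigenvector of $L(b)$.
\end{lemma}

\begin{proof}
The form of the pole at $a$ follows from (\ref{loc}). The principal part of $dD$ at $b$ is
\[
\frac{uv^T\,db}{(z-b)^2}+\frac{du\,v^T+u\,dv^T}{z-b},
\]
and $v^TD^{-1}$ vanishes at $b$. This gives the form of the pole at $b$. The traces of the two residues are the residues of $d\log\det D$, which are $-da$ and $db$ by (\ref{det}).

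The matrix $dD\,D^{-1}$ obeys (\ref{qp}) with $\mu=0$, up to an additive multiple of $\one$. As $\tr L=0$, the function $\tr(L\,d\hat D\hat D^{-1})=\tr(L\,dD\,D^{-1})$ is elliptic. The residue theorem gives (\ref{var}).

Now fix $a,b$. If $\alpha=\beta=0$, then $dD\,D^{-1}$ is a constant scalar by uniqueness, so the variation only rescales $u$ and $v$. Hence $(du,dv)\mapsto(\alpha,\beta)$ is injective on the tangent space of $\PP\times\PP$. By dimension, it is onto $\{v^T\alpha=0,\ \beta^Tu=0\}$. The last assertion follows.
\end{proof}

\section{B\"acklund transformations}\label{s4}
Choose two points $(a,\gm_a)$ and $(b,\gm_b)$ of the spectral curve $\det(L(z)-\gm)=0$ at which the eigenvalues are simple. Determine $u$ and $v$ by
\begin{equation}\label{eig}
v^TL(a)=\gm_a\,v^T,\qquad L(b)\,u=\gm_b\,u,
\end{equation}
and, with $D$ given by (\ref{D}), put
\begin{equation}\label{BT}
\tl L=D^{-1}LD,\qquad \tl g_j=\hat D^{-1}g_j .
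\end{equation}
The map is explicit, since $u$ is a column of the adjugate of $L(b)-\gm_b$ and $v^T$ is a row of the adjugate of $L(a)-\gm_a$. The condition $c\neq0$ holds, for example, if the two points are close on the spectral curve, because then $v^Tu\ne0$ in (\ref{small}).

\begin{theorem}\label{t1}
The matrix $\tl L$ is a Lax matrix, with the same orbits and the same spectral curve as $L$. Moreover
\begin{equation}\label{form}
\Theta-\tl\Theta=\gm_a\,da-\gm_b\,db ,
\end{equation}
so the map is symplectic for fixed $a,b$. Two such maps, with four distinct base points $a_i,b_i$, commute wherever both compositions are defined.
\end{theorem}

\begin{proof}
The matrix $\tl L\in\M_0$ is traceless and has at most simple poles at $a$ and $b$. The residues there are $\zeta v^TL(a)D(a)$ and $D^{-1}(b)L(b)uv^T$. Both vanish by (\ref{loc}) and (\ref{eig}). At $\lm_j$ the principal part is transformed by $\hat D^{-1}\in G_j$, so it stays in its orbit.

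Inserting $g_j=\hat D\tl g_j$ in (\ref{Theta}) shows that $\Theta-\tl\Theta$ is the left-hand side of (\ref{var}). By (\ref{eig}), the right-hand side is $\gm_ada-\gm_bdb$.

Finally, let $D_1$ be built from $L$, and $D_2$ from $D_1^{-1}LD_1$. The vectors $u_2',v_2'$ of (\ref{YB}) are then eigenvectors of $L$, and $u_1',v_1'$ are eigenvectors of $D_2'^{-1}LD_2'$, with unchanged eigenvalues. So $D_2'D_1'$ is the dressing matrix of the composition in the opposite order. It equals $D_1D_2$ by Lemma \ref{l1}.
\end{proof}

The maps have a real form for every $n$. Let $\tau$ be imaginary and $\lm_j,a,b$ real. The involution $Y_{kl}(z)\mapsto\overline{Y_{-k,-l}(\bar z)}$ preserves $\M_0$ and $\M_\mu$, and it selects spins in a copy of $sl(n,\mathbb R)$. If it fixes $L$, and $\gm_a,\gm_b$ are real, we can choose $u_k=\bar u_{-k}$ and $v_k=\bar v_{-k}$. By uniqueness it then fixes $D$, and hence $\tl L$.

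\section{Generating function and interpolating flow}\label{s5}
In this section the orbits are generic: $\Lambda_j$ is diagonal, and its coefficient of $t_j^{-m_j}$ has distinct entries.

On a dense open set, write $g_j$ as an upper unitriangular $y_j\in G_j$ times a lower triangular matrix with diagonal $\delta_j$. Then (\ref{Theta}) becomes
\begin{equation}\label{darb}
\Theta=p\cdot dy+d\sum_j\res_{\lm_j}\tr(\Lambda_j\log\delta_j),\qquad
p\cdot dy:=\sum_j\res_{\lm_j}\tr\big(S_j\,dy_j\,y_j^{-1}\big).
\end{equation}
The number of entries of the $y_j$ is half the dimension of the phase space, so $(y,p)$ are canonical coordinates. For the new variables we exchange the two triangular subgroups. Thus $\tl g_j$ is a lower unitriangular $\tl x_j$ times an upper triangular matrix, and the coordinates are $(\tl x,\tl p)$.

Now let $y,\tl x,u,v,a,b$ be independent variables. Take the Gauss decomposition
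\[
y_j^{-1}\,\hat D\,\tl x_j=\ell_j\,\delta_j\,\kappa_j
\]
into lower unitriangular, diagonal and upper unitriangular factors, and define
\begin{equation}\label{F}
F(y,\tl x;u,v;a,b)=\sum_j\res_{\lm_j}\tr(\Lambda_j\log\delta_j).
\end{equation}
The entries of $\delta_j$ are ratios of the leading principal minors $\Delta_k$. For simple poles, with $\Lambda_j=\mathrm{diag}(s_{j1},\dots,s_{jn})/t_j$, this reads
\begin{equation}\label{Fs}
F=\sum_{j=1}^N\sum_{k=1}^{n-1}(s_{jk}-s_{j,k+1})\,\log\Delta_k\big(y_j^{-1}\hat D(\lm_j)\,\tl x_j\big).
\end{equation}

\begin{theorem}\label{t2}
In these coordinates the transformations of Theorem \ref{t1} are given by
\begin{equation}\label{gen}
\tl p=\frac{\partial F}{\partial\tl x},\qquad p=-\frac{\partial F}{\partial y},\qquad
\frac{\partial F}{\partial u}=\frac{\partial F}{\partial v}=0 .
\end{equation}
The last two equations are equivalent to (\ref{eig}). On their solutions the spectrality property holds in the form
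\[
\frac{\partial F}{\partial a}=\gm_a,\qquad \frac{\partial F}{\partial b}=-\gm_b .
\]
\end{theorem}

\begin{proof}
Put $g_j=y_j\ell_j\delta_j$ and $\tl g_j=\tl x_j\kappa_j^{-1}$. Then $g_j=\hat D\tl g_j$. Every solution of this relation with coordinates $y_j,\tl x_j$ has this form, up to a diagonal factor on the right, which does not change the spins.

Let $L$ be the Lax matrix defined by the $g_j$. By (\ref{darb}), $\Theta=p\cdot dy+dF$ and $\tl\Theta=\tl p\cdot d\tl x$. As before, $\Theta-\tl\Theta$ is the left-hand side of (\ref{var}). Hence, identically in all the variables,
\begin{equation}\label{dF}
dF=\tl p\cdot d\tl x-p\cdot dy-v^TL(a)\,\alpha-\beta^TL(b)\,u .
\end{equation}
The forms $\alpha,\beta$ involve only $du,dv,da,db$. All the assertions now follow from Lemma \ref{l2}.
\end{proof}

Spectrality is the hypothesis of the interpolation theorem of \cite{Z2}, whose conclusion can be read off from (\ref{form}). Fix $b$ and let $a$ move away from $b$ along one branch $\gm(z)$ of the spectral curve. By (\ref{small}) the map starts from the identity. The exterior derivative of (\ref{form}) shows that the velocity $\partial_a\tl L$ is the Hamiltonian vector field of $\gm(a)$, with the convention $\iota_Xd\Theta=dH$. These fields preserve the spectrum, so the functions $\gm(z)$ are in involution. For $a$ near $b$, the map is therefore exactly the time-one flow of $\int_b^a\gm(z)\,dz$.

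\section{Quantum B\"acklund transformations}\label{s6}
Let $\pi_j$ be any finite-dimensional holomorphic representation of $G_j$, acting on the $j$-th factor of $V=V_1\otimes\dots\otimes V_N$. We use the same symbol for the representation of the Lie algebra. Quantization replaces $\res_{\lm_j}\tr(LY)$ by $\pi_j(Y)$. By the residue theorem, the quantum Lax matrix $\mathbf L$ is then defined by
\begin{equation}\label{qL}
\tr\big(X\,\mathbf L(z)\big)=-\sum_{j=1}^N\pi_j\big(r(\,\cdot\,-z)[X]\big)\qquad\text{for all matrices }X .
\end{equation}
With $\rdet M=\sum_{\sigma}\mathrm{sgn}(\sigma)\,M_{1\sigma(1)}\cdots M_{n\sigma(n)}$, we define the Hamiltonians $T_k$ by
\begin{equation}\label{Tal}
\rdet\big(\partial_z-\mathbf L(z)\big)=\partial_z^n+T_2(z)\,\partial_z^{n-2}+\dots+T_n(z).
\end{equation}
This is Talalaev's formula for the rational model \cite{T,CF}; a dynamical elliptic version is in \cite{RST}. We do not assume that the $T_k$ commute. This will be a consequence.

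Put $\Pi=\pi_1(\hat D)\otimes\dots\otimes\pi_N(\hat D)$. Let $\langle\,\cdot\,\rangle$ denote the uniform average over unit vectors $v\in\mathbb C^n$, with $u=\bar v$. For a function $f$ of bidegree $(-n,-n)$, the average $\langle f\rangle$ is a fixed multiple of
\[
\int_\Sigma f\,\omega(u)\wedge\omega(v),\qquad \Sigma=\{([\bar v],[v])\}\subset\PP\times\PP .
\]
Fix a neighbourhood $U$ of $\Sigma$ on whose closure $v^Tu\ne0$. For $a$ close to $b$, (\ref{small}) shows that $c\neq0$ on $U$ and that $\hat D$ has a unique branch close to $\one$ near the $\lm_j$. With this branch, (\ref{Q}) defines an operator that is holomorphic near $a=b$, with
\begin{equation}\label{init}
Q(a,b)=\frac{(a-b)^{n-1}}{(n-1)!}\,\big(\one+O(a-b)\big).
\end{equation}
No reality condition on $\tau,\lm_j,a,b$ is needed.

\begin{theorem}\label{t3}
\begin{enumerate}
\item[(i)] The operator (\ref{Q}) satisfies the Baxter equation
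\begin{equation}\label{Bax}
\big(\partial_a^n+T_2(a)\,\partial_a^{n-2}+\dots+T_n(a)\big)\,Q(a,b)=0 ,
\end{equation}
where $T_2=-\frac12\tr\mathbf L^2$ generates the quadratic Gaudin Hamiltonians. By (\ref{init}), $Q$ is the Cauchy kernel of this equation. In particular it continues analytically along all paths that avoid the poles.
\item[(ii)] For all values of the parameters, $[Q(a_1,b_1),Q(a_2,b_2)]=0$.
\item[(iii)] The operators $Q(a,b)$ and the operators $T_k(z)$ generate the same unital subalgebra of $\mathrm{End}\,V$. Hence $[Q(a,b),T_k(z)]=0$ and $[T_k(z),T_l(z')]=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The idea for (i) is to regard $u$ as the coordinate of one more spin, placed at $b$. We show that the integrand solves the Baxter equation of the enlarged magnet, and that integration removes the extra spin.

\medskip\noindent\emph{Step 1: two identities.}
Put $\xi_\alpha(z)=r(z)[\alpha v^T]$ and $\hat\xi_\alpha=\xi_\alpha+\frac1n(v^T\alpha)\rho\,\one$. By (\ref{cl}), $B^\mu_\alpha=(v^T\alpha)\one/\mu+\hat\xi_\alpha+O(\mu)$. Take the constant term at $\mu'=0$ of the first and third members of (\ref{prod}), and replace $z$ by $z-b$. This gives
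\begin{equation}\label{id1}
\hat\xi_\alpha(z-a)\,D(z)=X_\alpha D(z),\qquad
X_\alpha=-(v^T\alpha)\,\partial_a+\big(\hat\xi_\alpha(b-a)\,u\big)\cdot\partial_u .
\end{equation}
Next take the constant term at $\mu=\mu'=0$ of the first equality in (\ref{prod}), and rename $u$ as $\beta$. The multiples of $\one$ cancel, and we get
\begin{equation}\label{id2}
[\xi_\alpha,\xi_\beta]=(v^T\alpha)\,\xi_\beta'-(v^T\beta)\,\xi_\alpha' .
\end{equation}

\medskip\noindent\emph{Step 2: a first-order system.}
By (\ref{id1}), $X_\alpha\log\det D=(v^T\alpha)\rho(z-a)$. Comparing with (\ref{det}) we find
\[
X_\alpha c=0,\qquad X_\alpha\hat D=\xi_\alpha(z-a)\,\hat D .
\]
For $a\neq b$, the function $f=\Pi/\big(c\,\theta(b-a)\big)$ therefore satisfies
\[
X_\alpha f=\sum_{j=1}^N\pi_j\big(\xi_\alpha(\,\cdot\,-a)\big)f-(v^T\alpha)\,\rho(b-a)\,f .
\]
Since $f$ has degree $-n$ in $u$, the scalar part of $\hat\xi_\alpha$ in $X_\alpha$ contributes $-(v^T\alpha)\rho(b-a)f$ to the left-hand side. This cancels the last term on the right.

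Introduce a site $\lm_0=b$, with $m_0=1$, carrying the representation $\pi_0(Y)=-(Yu)\cdot\partial_u$ of $sl(n)$ on functions of $u$. Let $\mathbf L^+$ be given by (\ref{qL}) with the sum starting at $j=0$, and put $M=\partial_a-\mathbf L^+(a)$. We have shown that, for all $\alpha$,
\begin{equation}\label{lin}
(v^TM\alpha)\,f=0,\qquad\text{where}\quad
v^TM\alpha=(v^T\alpha)\,\partial_a+\sum_{j=0}^N\pi_j\big(\xi_\alpha(\,\cdot\,-a)\big).
\end{equation}

\medskip\noindent\emph{Step 3: the determinant.}
By (\ref{id2}),
\[
[v^TM\alpha,\;v^TM\beta]=\sum_{j=0}^N\pi_j\big([\xi_\alpha,\xi_\beta]-(v^T\alpha)\xi_\beta'+(v^T\beta)\xi_\alpha'\big)=0
\]
for all $v,\alpha,\beta$. This says that $M^T$ is a Manin matrix, so we can argue as is done for the rational model in \cite{CT,CF}.

Let $\psi_1,\dots,\psi_n$ be Grassmann variables and $\eta_k=\sum_lM_{kl}\psi_l$. The last identity gives $(\sum_kv_k\eta_k)^2=0$ for all $v$, so the $\eta_k$ anticommute. Also $\eta_1\cdots\eta_n=\rdet M\;\psi_1\cdots\psi_n$. Equation (\ref{lin}) reads $\sum_kv_k\eta_kf=0$. Applying $\eta_1\cdots\eta_{n-1}$ we get $v_n(\rdet M)f=0$, and hence
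\begin{equation}\label{point}
(\rdet M)\,f=0 .
\end{equation}

The anticommutativity holds equally without the extra site, so (\ref{Tal}) is unchanged if the factors in each monomial of $\rdet$ are multiplied in the reverse order. Averaging the two orders gives $T_2=\frac12(\tr\mathbf L)^2-\frac12\tr\mathbf L^2-\frac{n-1}2\tr\mathbf L'=-\frac12\tr\mathbf L^2$.

\medskip\noindent\emph{Step 4: integration.}
For constant $Y\in sl(n)$, the operator $\pi_0(Y)$ commutes with $\partial_a$ and with $\pi_1,\dots,\pi_N$. So (\ref{point}) expresses $\rdet(\partial_a-\mathbf L(a))f$ as a finite sum of terms $\pi_0(Y)f_Y$, with each $f_Y$ holomorphic over $U$ and of bidegree $(-n,-n)$.

As $\tr Y=0$, the flow $\dot u=-Yu$ preserves $\omega(u)$. Thus $(\pi_0(Y)f_Y)\,\omega(u)\wedge\omega(v)$ is a Lie derivative of the closed form $f_Y\,\omega(u)\wedge\omega(v)$. It is exact on $U$, and its integral over $\Sigma$ vanishes. Therefore $\langle f\rangle$ solves (\ref{Bax}).

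By (\ref{small}), $\langle f\rangle=\mu^{n-1}(\one+O(\mu))$. For trivial representations the equation is $\partial_a^n\langle f\rangle=0$, which forces $\langle c^{-1}\rangle=\mu^{n-1}\theta(\mu)$. For arbitrary representations it follows that
\begin{equation}\label{Q2}
Q(a,b)=\frac{(-1)^{n-1}}{(n-1)!}\,\langle f\rangle=\frac{(-1)^{n-1}}{(n-1)!\;\theta(b-a)}\,\big\langle c^{-1}\Pi\big\rangle .
\end{equation}
This proves (i).

\medskip\noindent\emph{Step 5: commutativity.}
Let $b_1-b_2\notin\Gamma$ and let $\mu_1,\mu_2$ be small. By (\ref{small}), the map (\ref{YB}) is holomorphic near $\Sigma\times\Sigma$ and uniformly close to the identity there. So it sends $\Sigma\times\Sigma$ to a homologous cycle in $U\times U$. The four normalized dressing matrices are close to $\one$ near the $\lm_j$, so Lemma \ref{l1} gives $\hat D_1\hat D_2=\hat D_2'\hat D_1'$, with no root of unity. Hence
\[
\Pi_1\Pi_2\;\Omega_1\wedge\Omega_2=\Pi_2'\Pi_1'\;\Omega_1'\wedge\Omega_2' .
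\]
Integrate over $\Sigma\times\Sigma$ and deform the cycle on the right. The result is $Q(a_1,b_1)Q(a_2,b_2)=Q(a_2,b_2)Q(a_1,b_1)$ on an open set of parameters. Analytic continuation gives (ii).

\medskip\noindent\emph{Step 6: the two algebras.}
A subalgebra of $\mathrm{End}\,V$ is a closed subspace. The initial value problem (\ref{Bax}), (\ref{init}) can therefore be solved inside the algebra generated by the $T_k$, and $Q$ belongs to that algebra.

Conversely, the algebra generated by $Q$ contains all the derivatives of $Q$. By (\ref{init}), the value of $\partial_a^p\partial_b^qQ$ at $a=b$ is $0$ for $p+q<n-1$ and $(-1)^q\one$ for $p+q=n-1$. Apply $\partial_b^{k-1}$ to (\ref{Bax}) and set $a=b$:
\[
(-1)^kT_k(b)=\Big(\partial_a^n\partial_b^{k-1}Q+\sum_{2\le l<k}T_l\;\partial_a^{n-l}\partial_b^{k-1}Q\Big)\Big|_{a=b}.
\]
Induction on $k$ proves (iii).
\end{proof}

We note two consequences for simple poles and irreducible $V_j$.

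First, the link with the classical map is an exact formula. Let $(s_{j1},\dots,s_{jn})$ be the highest weight of $V_j$, and let $|0\rangle$ be the product of the normalized highest vectors. The highest matrix element of $\pi_j(g)$ is $\prod_k\Delta_k(g)^{s_{jk}-s_{j,k+1}}$. With $\pi=\otimes_j\pi_j$, the kernel of $Q$ between coherent states is thus
\begin{equation}\label{ker}
\langle0|\,\pi(y)^{-1}\,Q(a,b)\,\pi(\tl x)\,|0\rangle=\frac{(a-b)^{n-1}}{(n-1)!}\;
\frac{\int_\Sigma e^{F}\,\Omega}{\int_\Sigma\Omega},
\end{equation}
where $F$ is the classical generating function (\ref{Fs}). By Theorem \ref{t2}, the critical points of the exponent are the B\"acklund transformations.

Second, (\ref{Q2}) determines the local monodromy of (\ref{Bax}). If the Young diagram of $V_j$ has $d_j$ boxes, then
\[
\pi_j(\hat D)=\pi_j\big(\mu D(\lm_j)\big)\,(\mu^nc)^{-d_j/n}\Big(\frac{\theta(\lm_j-b)}{\theta(\lm_j-a)}\Big)^{d_j/n},
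\]
where the first factor is polynomial in $\mu D(\lm_j)$. The disc in $\mu$ on which $\mu^nc$ stays close to $1$ on $\Sigma$ does not depend on $b$. So for $b$ near $\lm_j$ we can continue (\ref{Q2}) up to $a=\lm_j$. By Step 6, the functions $\partial_b^qQ$, $0\le q<n$, form a fundamental system. Hence every solution of (\ref{Bax}) is $(a-\lm_j)^{-d_j/n}$ times a function holomorphic at $\lm_j$. In particular, no logarithms occur for any joint eigenvalue of the Hamiltonians.

\section{An application to the $xyz$ and Clebsch models}\label{s7}
Let $n=2$ and $\tau=iK'/K$, where $K,K'$ are the complete elliptic integrals of modulus $k$. We use $\lm=2Kz$ as the spectral parameter; residues and the normalization $\theta'(0)=1$ now refer to $\lm$. Then
\[
r(\lm)[\mathbf s\cdot\boldsymbol\sigma]=\frac{s^x\sigma_1+\dn\lm\;s^y\sigma_2+\cn\lm\;s^z\sigma_3}{\sn\lm},
\]
and $L$ is the Lax matrix of \cite{Z}. The Poisson bracket used there differs from ours by a constant factor.

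Put $a=\lm_0-\epsilon$ and $b=\lm_0+\epsilon$. For $v^Tu\neq0$, write $2uv^T/(v^Tu)=\one+\mathbf e\cdot\boldsymbol\sigma$, so that $\mathbf e\cdot\mathbf e=1$. Define
\begin{equation}\label{DJ}
\mathsf D(\lm)=\one+\frac{\sn\epsilon}{\sn(\lm-\lm_0)}\Big(e_1\sigma_1+\frac{\dn(\lm-\lm_0)}{\dn\epsilon}\,e_2\sigma_2+\frac{\cn(\lm-\lm_0)}{\cn\epsilon}\,e_3\sigma_3\Big).
\end{equation}
Its determinant is
\[
\det\mathsf D=\Big(1-\frac{\sn^2\epsilon}{\sn^2(\lm-\lm_0)}\Big)h(\mathbf e),\qquad
h(\mathbf e)=e_1^2+\frac{e_2^2}{\dn^2\epsilon}+\frac{e_3^2}{\cn^2\epsilon}.
\]
Comparing multipliers and residues at $b$, we find
\begin{equation}\label{DD}
D=\frac{(v^Tu)\,\theta(\lm-\lm_0)}{2\,\theta(\epsilon)\,\theta(\lm-b)}\;\mathsf D,\qquad
\theta(2\epsilon)\,c=(v^Tu)^2\,\frac{\cn\epsilon\,\dn\epsilon}{2\sn\epsilon}\,h(\mathbf e).
\end{equation}
Up to a scalar factor, $\mathsf D^{-1}$ is obtained by $\mathbf e\to-\mathbf e$, and it is the dressing matrix of \cite{Z}. So for $n=2$ the maps (\ref{BT}) are Zullo's.

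\subsection{The generating function in closed form}
For $n=2$ the auxiliary variables can be eliminated from $F$. Write $\Lambda_j=\nu_j(t_j)\sigma_3$, and let $\tl x_j,y_j$ now denote the off-diagonal entries of the unitriangular matrices. Choose a set $J$ of sites consisting of two simple poles or of one double pole. At these sites, describe the old spins by a lower unitriangular factor too, with entry $x_j$. The relation $g_j=\hat D\tl g_j$ then requires
\begin{equation}\label{line}
(-x_j,\;1)\;\mathsf D(\lm)\begin{pmatrix}1\\ \tl x_j\end{pmatrix}\equiv0\pmod{t_j^{m_j}},\qquad j\in J .
\end{equation}
These are two linear equations for $\mathbf e$. Their line meets the sphere $\mathbf e\cdot\mathbf e=1$ at the roots of a quadratic equation. \emph{If $\mathbf e$ is a simple root, then}
\begin{equation}\label{F2}
F=\sum_{j=1}^N\res_{\lm_j}\;\nu_j\,\log\frac{\big[(1,\,-y_j)\,\mathsf D(\lm)\,(1,\,\tl x_j)^T\big]^2}{\det\mathsf D(\lm)},
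\qquad y_j:=0\ \text{ for } j\in J,
\end{equation}
\emph{is a generating function in the ordinary sense}. That is, with $q=(x_j\ (j\in J),\ y_j\ (j\notin J))$,
\[
dF=\tl p\cdot d\tl x-p\cdot dq+\gm_a\,da-\gm_b\,db .
\]

To see this, note that for $j\in J$ the matrix $\left(\begin{smallmatrix}1&0\\-x_j&1\end{smallmatrix}\right)\hat D\left(\begin{smallmatrix}1&0\\ \tl x_j&1\end{smallmatrix}\right)$ is upper triangular, and its diagonal plays the role of $\delta_j$ in (\ref{darb}). The formula for $dF$ on the graph of the map then follows from (\ref{form}).

It remains to check that $(q,\tl x)$ are coordinates on the graph. They determine $\mathbf e$ and the spins outside $J$, and leave free only the two momenta $p_J$. By Lemma \ref{l2}, the conditions (\ref{eig}) say that the left-hand side of (\ref{var}) vanishes for all variations of $\mathbf e$. These are two linear equations for $p_J$. Their matrix is the Jacobian of the map $\mathbf e\mapsto x_J$ defined by (\ref{line}), which is invertible exactly when the line is transversal to the sphere.

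Transversality holds generically. Indeed, for small $\epsilon$,
\[
x_j-\tl x_j=\epsilon\,\frac{(1-\tl x_j^2)\,e_1+i(1+\tl x_j^2)\dn(\lm-\lm_0)\,e_2-2\tl x_j\cn(\lm-\lm_0)\,e_3}{\sn(\lm-\lm_0)}+O(\epsilon^2)
\]
modulo $t_j^{m_j}$, and the two resulting linear forms in $\mathbf e$ are independent for generic $\tl x$ and $\lm_0$.

The Clebsch system of \cite{Z} has a single double pole at $\lm=0$, with principal part $(\mathbf p/\lm^2+\mathbf J/\lm)\cdot\boldsymbol\sigma$. Here $\nu=|\mathbf p|/\lm^2+\mathbf p\cdot\mathbf J/(|\mathbf p|\lm)$, while $x=x_0+x_1\lm$ and $\tl x=\tl x_0+\tl x_1\lm$. Its B\"acklund transformations are therefore generated by
\[
F(x_0,x_1,\tl x_0,\tl x_1)=\Big(\frac{\mathbf p\cdot\mathbf J}{|\mathbf p|}+|\mathbf p|\,\partial_\lm\Big)
\log\frac{\big(\mathsf D_{11}+(\tl x_0+\tl x_1\lm)\,\mathsf D_{12}\big)^2}{\det\mathsf D}\;\bigg|_{\lm=0},
\]
where the two coefficients are Casimir functions and $\mathbf e$ is fixed by (\ref{line}).

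\subsection{The $Q$-operator as an average of rotations}
Let the poles be simple. The cycle $\Sigma$ is the real unit sphere, so (\ref{Q2}) and (\ref{DD}) give
\begin{equation}\label{Qxyz}
Q(\lm_0-\epsilon,\lm_0+\epsilon)=-\frac{\sn\epsilon}{2\pi\,\cn\epsilon\,\dn\epsilon}
\int_{S^2}\frac{d^2\mathbf e}{h(\mathbf e)}\;\bigotimes_{j=1}^N\pi_j\Big(\frac{\mathsf D(\lm_j)}{\sqrt{\det\mathsf D(\lm_j)}}\Big).
\end{equation}
This operator solves $\partial_a^2Q=\frac12\tr\mathbf L^2(a)\,Q$ for arbitrary spins, whether their sum is an integer or not.

Take $0<k<1$, real $\lm_j$ and $\lm_0$, and imaginary $\epsilon$. This is the choice that gives the physical transformations of \cite{Z}. Then $h>0$ and the normalized matrices lie in $SU(2)$. By analytic continuation, (\ref{Qxyz}) holds on the whole range $|\epsilon|<K'$. Thus $Q/(a-b)$ is an average, with positive weight, of the rotations that the classical maps apply to the spins.

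For one spin $\frac12$ the integral is elementary. The terms odd in $\mathbf e$ drop out, and $\langle h^{-3/2}\rangle=\cn\epsilon\,\dn\epsilon$ by the formula for the volume of an ellipsoid. Hence
\[
Q=-2\sn\epsilon\,\Big(1-\frac{\sn^2\epsilon}{\sn^2(\lm_1-\lm_0)}\Big)^{-1/2},
\]
which by Theorem \ref{t3} is the Cauchy kernel of the Lam\'e operator $\partial_a^2-\frac34\sn^{-2}(a-\lm_1)+\frac14(1+k^2)$.

\section{Comments}
The obstacle to a generating function noted in \cite{Z} was that the dressing matrix does not split into one-parameter factors with the symmetries of $L$. No splitting is needed here, because the residue formula (\ref{var}) treats both parameters at once. For $n=2$ and $b=\bar a$, the operator (\ref{Qxyz}) is a genus-one counterpart of the Hecke operators for the compact real form in \cite{EFK2}. For general $n$, the cycle $\Sigma$ takes the place of a real structure.

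The construction has some limits. For $n>2$ the generating function retains $2(n-1)$ auxiliary variables. For general complex parameters the integral (\ref{Q}) is established only for $a$ near $b$, and elsewhere $Q$ is defined by continuation along (\ref{Bax}). Theorem \ref{t3} is proved for finite-dimensional representations, so it does not cover the quantum Clebsch system. Finally, we have found the monodromy of the Baxter equation around the poles, but not along the two periods. We do not claim a complete description of the spectrum.

\appendix
\section{Notations and formulae}
\emph{Uniqueness.} The two operations on matrices that appear in (\ref{qp}) are conjugations by the clock and shift matrices. They commute, and their joint eigenspaces are $n^2$ lines, with eigenvalues $(e^{2\pi ip/n},e^{2\pi iq/n})$. The line $p\equiv q\equiv0$ is spanned by $\one$. A component of a pole-free element of $\M_\mu$ is thus an entire function with constant multipliers $e^{2\pi ip/n}$ and $e^{2\pi i(q-\mu)/n}$.

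Such a function, if not identically zero, has no zeros by the argument principle. Its logarithmic derivative is then constant, so it is a multiple of $e^{2\pi iPz/n}$. The multipliers require that $P$ be an integer congruent to $p$, and that $P\tau+\mu\in q+n\mathbb Z$. This forces $\mu\in\Gamma$. For $\mu=0$ it forces $P=0$ and $p\equiv q\equiv0$.

\medskip\noindent
\emph{Formula (\ref{Phi}).} The function $\vartheta(z+s)/(\vartheta(z)\vartheta(s))$ is symmetric in $z,s$, has period $1$, and gains the factor $e^{-2\pi is}$ under $z\to z+n\tau$. Hence $w_{m,p}$ depends only on $m,p$ modulo $n$, and
\[
w_{m,p}(z+1,\mu)=e^{2\pi ip/n}w_{m,p}(z,\mu),\qquad w_{m,p}(z+\tau,\mu)=e^{-2\pi i\mu/n}w_{m+1,p}(z,\mu).
\]
This gives (\ref{qp}). Only the terms with $m\equiv0$ have a pole at $z=0$, and their residue is $1$.

\medskip\noindent
\emph{Formulae (\ref{skew})--(\ref{null}).} From the definition,
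\begin{equation}\label{ws}
w_{-m,-p}(-z,-\mu)=-w_{m,p}(z,\mu),\qquad w_{m,p}(z,\mu)=w_{p,m}(\mu,z).
\end{equation}
We have $\tr(X\Phi_\mu(z)[Y])=\sum_{k,l,m}w_{m,k-l}(z,\mu)\,X_{lk}\,Y_{k-m,l-m}$. The change of indices $(k,l,m)\to(l-m,k-m,-m)$ and the first relation in (\ref{ws}) give (\ref{skew}). Next,
\[
\big(\Phi_\mu(z)[uv^T]\,\alpha\big)_k=\sum_{m,p}w_{m,p}(z,\mu)\,u_{k-m}\,\alpha_{k-p}\,v_{k-m-p},
\]
so the second relation gives (\ref{four}). Finally,
\[
\big(v^T\Phi_\mu(-\mu)[uv^T]\big)_l=\sum_{m,p}w_{m,p}(-\mu,\mu)\,v_{l+p}\,v_{l-m}\,u_{l+p-m}.
\]
Under $(m,p)\to(-p,-m)$ the monomial is unchanged, while by (\ref{ws}) its coefficient changes sign. This proves (\ref{null}).

\medskip\noindent
\emph{Formula (\ref{cl}).} Only the weights with $p\equiv0$ are singular at $\mu=0$, and
\[
w_{m,0}=\frac1\mu+\rho_m(z)+O(\mu),\qquad \rho_m(z)=\frac{\vartheta'}{\vartheta}(z+m\tau)+\frac{2\pi im}{n}.
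\]
So the polar term of $\Phi_\mu[X]$ is $(\tr X)\one/\mu$, and the constant term has trace $(\tr X)\sum_m\rho_m$. The function $\sum_m\rho_m$ is odd and has simple poles of residue $1$ on $\Gamma$. It has period $1$ and decreases by $2\pi i$ under $z\to z+\tau$. These properties characterize $\rho$. Thus $r(z)[X]$ is traceless, and expanding (\ref{qp}) in $\mu$ shows that it lies in $\M_0$.

\begin{thebibliography}{99}
\bibitem{G} M. Gaudin, Diagonalisation d'une classe d'hamiltoniens de spin, J. Physique 37 (1976) 1087.
\bibitem{B} A. A. Belavin, Dynamical symmetry of integrable quantum systems, Nucl. Phys. B 180 (1981) 189.
\bibitem{RS} A. G. Reyman, M. A. Semenov-Tian-Shansky, Lie algebras and Lax equations with spectral parameter on an elliptic curve, Zap. Nauchn. Sem. LOMI 150 (1986) 104.
\bibitem{ST} E. K. Sklyanin, T. Takebe, Algebraic Bethe ansatz for the XYZ Gaudin model, Phys. Lett. A 219 (1996) 217.
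\bibitem{KT} G. Kuroki, T. Takebe, Twisted Wess--Zumino--Witten models on elliptic curves, Commun. Math. Phys. 190 (1997) 1.
\bibitem{PG} V. Pasquier, M. Gaudin, The periodic Toda chain and a matrix generalization of the Bessel function recursion relations, J. Phys. A 25 (1992) 5243.
\bibitem{KS} V. B. Kuznetsov, E. K. Sklyanin, Few remarks on B\"acklund transformations for many-body systems, arXiv:solv-int/9711010.
\bibitem{HKR} A. N. W. Hone, V. B. Kuznetsov, O. Ragnisco, B\"acklund transformations for the $sl(2)$ Gaudin magnet, arXiv:nlin/0007041.
\bibitem{RZ} O. Ragnisco, F. Zullo, B\"acklund transformations as exact integrable time-discretizations for the trigonometric Gaudin model, arXiv:1003.0389.
\bibitem{Z} F. Zullo, B\"acklund transformations for the elliptic Gaudin model and a Clebsch system, arXiv:1101.4853.
\bibitem{S} E. K. Sklyanin, Canonicity of B\"acklund transformation: $r$-matrix approach I, II, arXiv:solv-int/9903016, solv-int/9903017.
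\bibitem{Z2} F. Zullo, B\"acklund transformations and Hamiltonian flows, arXiv:1207.0387.
\bibitem{LOZ} A. Levin, M. Olshanetsky, A. Zotov, Hitchin systems -- symplectic Hecke correspondence and two-dimensional version, arXiv:nlin/0110045.
\bibitem{EFK1} P. Etingof, E. Frenkel, D. Kazhdan, Hecke operators and analytic Langlands correspondence for curves over local fields, arXiv:2103.01509.
\bibitem{EFK2} P. Etingof, E. Frenkel, D. Kazhdan, A general framework for the analytic Langlands correspondence, arXiv:2311.03743.
\bibitem{RT} M. P. Richey, C. A. Tracy, $\mathbb Z_n$ Baxter model: symmetries and the Belavin parametrization, J. Stat. Phys. 42 (1986) 311.
\bibitem{LOZ2} A. Levin, M. Olshanetsky, A. Zotov, Relativistic classical integrable tops and quantum $R$-matrices, JHEP 07 (2014) 012; Planck constant as spectral parameter in integrable systems and KZB equations, JHEP 10 (2014) 109.
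\bibitem{H} K. Hasegawa, Ruijsenaars' commuting difference operators as commuting transfer matrices, Commun. Math. Phys. 187 (1997) 289.
\bibitem{O} A. Odesskii, Set-theoretical solutions to the Yang--Baxter relation from factorization of matrix polynomials and $\theta$-functions, arXiv:math/0205051.
\bibitem{T} D. Talalaev, Quantization of the Gaudin system, arXiv:hep-th/0404153.
\bibitem{CF} A. Chervov, G. Falqui, Manin matrices and Talalaev's formula, arXiv:0711.2236.
\bibitem{RST} V. Rubtsov, A. Silantyev, D. Talalaev, Manin matrices, quantum elliptic commutative families and characteristic polynomial of elliptic Gaudin model, SIGMA 5 (2009) 110.
\bibitem{CT} A. Chervov, D. Talalaev, Quantum spectral curves, quantum integrable systems and the geometric Langlands correspondence, arXiv:hep-th/0604128.
\end{thebibliography}

\end{document}
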